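\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:}\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Lozenge tilings of hexagons with cuts and growing strips:\\ strong approximation by the discrete tacnode process}
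\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A lozenge tiling of a hexagon with two opposite cuts of size $d$ sends $r$ paths across a strip of width $\rho$. For fixed $r$ and $\rho$, Adler, Johansson and van Moerbeke showed that the limit is the discrete tacnode process. Here $r$ and $\rho$ may grow at any rate, up to a small multiple of $d$. The tiles in and near the strip are coupled with the discrete tacnode process so that, outside an event of probability $O(e^{-r-\rho})$, all of them are matched within $O(r+\rho)$ lattice steps. A local limit theorem for the whole array holds when $r(r+\rho)^2=o(d)$. In the original scaling, neither the error nor this threshold can be improved.
\end{abstract}

\section{Introduction and main results}

Lozenge tilings were first counted by MacMahon and were brought into statistical mechanics by Kasteleyn. Their fluctuations have since turned out to follow the laws of random matrices. Where the liquid region touches a straight side of the domain, one sees the eigenvalues of the minors of a GUE-matrix \cite{JN,OR}, and this holds for general domains \cite{AG}. Non-convex corners produce further laws, such as the Cusp-Airy process \cite{DJM}.

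Adler, Johansson and van Moerbeke \cite{AJvM1,AJvM2} studied a hexagon with two cuts of size $d$ facing each other. The cuts bound a strip of width $\rho$, which is crossed by $r$ paths. Theorem 1.2 of \cite{AJvM1} states that for fixed $r,\rho$ and $d\to\infty$, the correlation kernel $\mathbb L$ of the blue tiles tends to the discrete tacnode kernel $\mathbb L^{\rm dTac}$. The joint densities of the limit were computed in \cite{AvM2}, and the same kernel was found for domino tilings in \cite{AJvM3}; see the survey \cite{AvM3}. All these limits keep $r$ and $\rho$ fixed. Large $r$ has been reached through a second limit, taken in $\mathbb L^{\rm dTac}$, by Adler and van Moerbeke \cite{AvM4}. They leave open the direct passage from the tiling, with $r$ and $d$ growing together.

This paper removes the hypothesis that $r$ and $\rho$ are fixed, and determines the size of the resulting error.

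\head{The two-cut model.} In the coordinates $(\eta,m)$ of \cite{AJvM1}, with $N=b+c$, the polygon $\mathbf P$ is the hexagon
$$0\le m\le N,\qquad -d\le \eta\le m_1+m_2+b,\qquad -c-d\le \eta-m\le m_1+m_2,$$
minus the lower cut $\{\eta\le m_1,\ \eta-m\ge m_1-d\}$ and the upper cut $\{\eta\ge m_1+\rho,\ \eta-m\le n_1-c\}$. The cuts are triangles of size $d$. We fix $\gamma>1$ and use the scaling of \cite{AJvM1}:
\begin{equation}\label{scaling}
\begin{gathered}
b=d+r,\qquad c=\gamma d,\qquad n_1=m_1+\rho-r,\qquad n_2=m_2-\rho+r,\\
m_i=\tfrac{\gamma+1}{\gamma-1}\Bigl(d+\bar\beta_i\sqrt{\tfrac{\gamma d}{\gamma-1}}\Bigr),\qquad \beta=-\bar\beta_1-\bar\beta_2 .
\end{gathered}
\end{equation}
The integers $r\ge1$, $\rho\ge0$ and the reals $\bar\beta_i$ may depend on $d$. The lower-order constants $\bar\gamma_i$ of \cite{AJvM1} are absorbed in the $\bar\beta_i$. The conditions $\gamma<3$, $\bar\beta_1<0$ and $N$ even, imposed there, are not needed.

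Choose a tiling of $\mathbf P$ uniformly at random. The blue tiles are those with no side parallel to the lines $\eta={\rm const}$. Their centres, the {\bf blue dots}, have $\eta\in\Z$ and $m\in\Z+\frac12$. Put
$$\tau=\eta-m_1,\qquad u=m-\tfrac12(N+\tau-1).$$
The dots of line $\tau$ lie on the lattice $\Lambda_\tau=\Z-\frac12(N+\tau)$, and the strip consists of the lines $0\le\tau\le\rho$. The rescaled variable $\theta$ of \cite{AJvM1} is given by
\begin{equation}\label{theta}
u=\frac{\sigma}{\sqrt2}(\theta+\bar\beta_2),\qquad \sigma^2=\frac{(\gamma+1)^2(\gamma-1)}{8\gamma}\,d .
\end{equation}

We observe a {\bf window} of lines $\J=\{-K_-,\dots,\rho+K_+\}$, with $K_\pm\ge0$. Line $\tau$ carries $r_\tau=r+\max(0,-\tau,\tau-\rho)$ dots. An array is written $z=(z^\tau_i)$, with $z^\tau_1<z^\tau_2<\cdots$, and $\|z\|=\max|z_i^\tau|$. Its first and last lines $z^-,z^+$ have $r_\pm=r+K_\pm$ entries, and $\nu=r_-+r_+$. Let $\mathcal C$ be the cone of arrays for which $x=z^\tau$ and $y=z^{\tau+1}$ interlace as follows:
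\begin{equation}\label{interlace}
\begin{array}{ll}
x_1<y_1<x_2<\dots<y_{n-1}<x_n&(\tau<0),\\
y_1<x_1<y_2<\dots<y_n<x_n&(0\le\tau<\rho),\\
y_1<x_1<y_2<\dots<x_n<y_{n+1}\quad&(\tau\ge\rho).
\end{array}
\end{equation}
We write $Z$ for the array of blue dots in the window and $\PP$ for its law.

\head{The discrete tacnode process.} In the variable $u$, this is the probability measure $\Q$ with density
\begin{equation}\label{p}
p(z)={\rm const}\cdot\one_{\mathcal C}(z)\,\Delta(z^-)\Delta(z^+)\prod_i g_-(z_i^-)\prod_i g_+(z_i^+),\qquad g_\pm(u)=e^{-(u-\mu_\pm)^2/2\sigma^2}.
\end{equation}
Here $\Delta(x)=\prod_{i<j}(x_j-x_i)$, $\mu_-=-\sigma\bar\beta_1/\sqrt2$ and $\mu_+=\sigma\bar\beta_2/\sqrt2$. In the variable $\theta$ the two weights are $e^{-(\theta-\beta)^2/4}$ and $e^{-\theta^2/4}$, so the process depends only on $r,\rho,\beta$. On the strip, (\ref{p}) is the density derived from $\mathbb L^{\rm dTac}$ in \cite[Corollary 1.3]{AvM2}. For other windows, see the remark ending Section \ref{s6}. The proofs use only (\ref{p}).

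Throughout, $M$ is any number with
\begin{equation}\label{M}
M\ \ge\ r+\rho+K_-+K_++\bar\beta_1^2+\bar\beta_2^2 .
\end{equation}
Unless otherwise stated, the positive constants $C$ (large) and $\kappa,\varepsilon$ (small) depend only on $\gamma$. The first main result is a strong approximation.

\begin{theorem}\label{T1}
If $M\le\varepsilon d$, then the blue dots $Z$ and a discrete tacnode process $z$ with the same $r,\rho,\beta$ can be constructed on one probability space so that
$$\operatorname{Prob}\Bigl(\max_{\tau\in\J}\max_i|Z^\tau_i-z^\tau_i|>CM\Bigr)\le Ce^{-M}.$$
\end{theorem}

Nothing is lost by assuming $M\le\varepsilon d$, since for larger $M$ the bound has the size of the polygon. In the variable $\theta$ the error is $CM/\sqrt d$. Hence, for $M\to\infty$, every limit in distribution for the positions of the discrete tacnode dots, on a scale much larger than $M/\sqrt d$, also holds for the tiling.

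The second result is a local limit theorem. A {\em block} is a nonempty set $I\subset\J$ of consecutive lines. Let $\PP_I$ and $p_I$ be the marginals of $\PP$ and $p$ on these lines.

\begin{theorem}\label{T2}
Let $d$ be large, $M\ge\log d$ and $\delta:=M\sqrt{\nu/d}\le1$. For every block $I$, from a single line to the whole window,
$$\sum_z|\PP_I(z)-p_I(z)|\le C\delta ,$$
where the sum runs over all lattice configurations on the lines of $I$.
\end{theorem}

The terms $\PP_I(z)$ and $p_I(z)$ are the determinants of the kernels $\mathbb L$ and $\mathbb L^{\rm dTac}$ (in lattice units) at the dots of $z$. So this is an $\ell^1$ version of the limit in \cite{AJvM1}, for determinants of growing size. The next theorem shows that both estimates have the right order.

\begin{theorem}\label{T3}
Let $d\to\infty$ with $\bar\beta_1,\bar\beta_2$ bounded and $\log d\le r+\rho=o(d)$. Take either the window $K_-=0$, $K_+=\lceil\gamma\rceil r$, or the strip alone. In the second case assume that $|(\gamma-1)^2r-(\gamma^2+1)\rho|/(r+\rho)$ stays away from $0$. Then there is $\kappa>0$ such that, for large $d$:
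\begin{enumerate}
\item[\rm(a)] every coupling satisfies $\E\|Z-z\|\ge\kappa(r+\rho)$;
\item[\rm(b)] $\sum_z|\PP(z)-p(z)|\ge\kappa\min\bigl(1,(r+\rho)\sqrt{r/d}\,\bigr)$.
\end{enumerate}
\end{theorem}

The coupling of Theorem \ref{T1} has $\E\|Z-z\|\le CM$ when $M\ge\log d$, because $\|Z\|\le Cd$ and $\E\|z\|^2\le CdM$ by (\ref{tail}) below. This matches (a). For the first window, bounded $\bar\beta_i$ and any $r+\rho=o(d)$, Theorems \ref{T2} and \ref{T3} give
$$\sum_z|\PP(z)-p(z)|\to0\qquad\Longleftrightarrow\qquad r(r+\rho)^2=o(d).$$
For $r\asymp\rho$ the threshold is $d^{1/3}$. This exponent cannot be raised by changing the normalization:

\begin{theorem}\label{T4}
Take the strip alone, with $\bar\beta_1=\bar\beta_2=0$, $r=2\rho$, $d$ large and $\log d\le r\le\varepsilon d^{1/3}$. Let $p'$ be any positive multiple of a density of the form (\ref{p}), with arbitrary centres and arbitrary variances in $g_-$ and $g_+$. Then $\sum_z|\PP(z)-p'(z)|\ge\kappa\sqrt{r^3/d}$.
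\end{theorem}

Here is one example of a limit with $r$ and $d$ growing together. Let $F_\rho$ be the law of Baik, Ben Arous and P\'ech\'e \cite{BBP} with $\rho$ critical spikes; $F_0$ is the GUE Tracy--Widom law.

\begin{corollary}\label{C5}
Fix $\rho\ge0$ and keep the $\bar\beta_i$ bounded. Let $r\to\infty$ with $r=o(d^{3/7})$. If $\theta_{\max}$ is the highest blue dot on the line $\tau=0$, then $r^{1/6}(\theta_{\max}-\beta/2-2\sqrt r)$ converges in law to $F_\rho$.
\end{corollary}

The exponent $3/7$ comes from comparing a coupling error with the edge scale, as it does for last passage percolation in \cite{BM}.

\remark The results concern laws and determinants, not single entries of the kernel, and only the two-cut hexagon is treated. Theorem \ref{T3} refers to the normalization (\ref{theta}). We do not determine the best error over all normalizations, except in the family of Theorem \ref{T4}.

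\head{The method.} No steepest descent is used. The lines of $\Q$ are moved onto the lattice one at a time, in the spirit of Lindeberg's replacement method. Rounding one line has exactly the effect of averaging the weight of the last line over unit cubes (Section \ref{s5}). An estimate for determinants shows that this average lies between two translates of the weight, uniformly in the number of dots (Section \ref{s4}). By monotonicity (Section \ref{s3}), each line then costs a bounded displacement.

\section{Revisiting the process of blue dots}\label{s2}

From now on $M\le\varepsilon d$. We also assume that $M$ exceeds a large constant, since otherwise Theorem \ref{T1} is empty.

\begin{lemma}\label{product}
On lattice arrays,
$$\PP(z)={\rm const}\cdot\one_{\mathcal C}(z)\Delta(z^-)\Delta(z^+)\prod_i w_-(z^-_i)\prod_i w_+(z^+_i).$$
In terms of $j=m-\frac12$, the weight $w_-$ is supported on $d-K_-\le j\le N-1$, where
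$$w_-=\prod_{l=0}^{d-K_--1}(j-l)\prod_{l=0}^{m_1-r_--1}(N+l-j).$$
The weight $w_+$ is obtained by replacing $(j,K_-,r_-,m_1)$ with $(N-1-j,K_+,r_+,n_2)$.
\end{lemma}

\begin{proof}
The blue dots on two neighbouring lines determine the tiles between them. In the strip, the blue dots are joined by non-intersecting paths of tiles crossing the edges $\eta-m={\rm const}$. In the variable $j$ this gives the condition $y_i\le x_i<y_{i+1}$, which in the variable $u$ is the middle line of (\ref{interlace}).

Now take the part of $\mathbf P$ with $\eta\le\eta_*$, where $m_1-K_-\le\eta_*\le m_1$. Complete it to the trapezoid $\{-d\le\eta\le\eta_*,\ 0\le m\le c+d+\eta\}$ by adding two triangles filled with blue tiles, one in the lower cut and one above $m=N$. Tilings of this trapezoid are Gelfand--Tsetlin patterns. For $\eta_*=m_1-K$, the last row consists of the sites $0,\dots,d-K-1$, the sites $N,\dots,N+m_1-K-r-1$, and $r+K$ free dots between them. These two blocks force the added triangles. Interlacing of the full rows is the first line of (\ref{interlace}) for the free dots.

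The number of patterns with a given last row is proportional to the Vandermonde determinant of that row \cite{CLP}. For $K=K_-$ this gives $\Delta(z^-)\prod w_-(z_i^-)$. A half-turn of $\mathbf P$ exchanges $m_1$ with $n_2$ and gives the right end. Finally, the constraints imposed by $\partial\mathbf P$ on the inner lines follow from interlacing and the supports of $w_\pm$.
\end{proof}

We compare $w_\pm$ with $g_\pm$ through
$$D_\pm(u)=\log\frac{w_\pm(u+1)}{w_\pm(u)},\qquad e_\pm(u)=\sigma^2\Bigl(D_\pm(u)-\log\frac{g_\pm(u+1)}{g_\pm(u)}\Bigr).$$
Set
\begin{equation}\label{alpha}
\alpha_-=\frac{\gamma^2-1}{4\gamma}\,r,\qquad \alpha_+=-\frac{\gamma-1}{2\gamma}\,r-\frac{\gamma^2+1}{4\gamma}\,\rho .
\end{equation}

\begin{lemma}\label{expand}
On the supports, $D_\pm(u+1)-D_\pm(u)\le-\kappa/d$. For every fixed $C'$, if $M/d$ is small enough and $|u|\le C'\sqrt{dM}$, then $e_\pm(u)=O(M)$. If the $\bar\beta_i$ are bounded, then in this range
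\begin{equation}\label{e}
e_\pm(u)=\alpha_\pm\pm\frac{r_\pm}2\mp\frac{u^2}{2\sigma^2}+\ell_\pm(u)+O(M^{3/2}d^{-1/2}),
\end{equation}
where $\ell_\pm$ is affine and $O(\sqrt M)$.
\end{lemma}

\begin{proof}
With $J=j+1$,
$$D_-=\log\frac J{J-d+K_-}+\log\frac{N-J}{N-J+m_1-r_-}.$$
Both terms decrease, and the first has derivative at most $-(d-K_-)/N^2$. Put $L=(\gamma+1)d/2$, $k=\frac{\gamma-1}{\gamma+1}$ and $m'=m_1-d/k$. Then
\begin{align*}
D_-(u)={}&\log\Bigl(1+\frac{u+r-r_-/2}L\Bigr)-\log\Bigl(1+\frac{u+r_-/2}{kL}\Bigr)\\
&+\log\Bigl(1-\frac{u-r_-/2}L\Bigr)-\log\Bigl(1-\frac{k(u+r_-/2-m')}L\Bigr).
\end{align*}
One checks that
$$\frac{k^{-1}-k}L=\frac1{\sigma^2},\qquad \frac{\sigma^2}L=\frac{\gamma^2-1}{4\gamma},\qquad \frac{\sigma^2km'}L=-\mu_- .$$
All four fractions in the logarithms are $O(\sqrt{M/d})$. The first-order terms contribute $-(u-\mu_-)+\alpha_--r_-/2$ to $\sigma^2D_-$. The second-order terms contribute $O(M)$. Their $u^2$-coefficient is $\sigma^2(k^{-1}-k)^2/2L^2=1/2\sigma^2$, and for bounded $\bar\beta_i$ their other terms go into $\ell_-$ and the error. The remainder is $O(M^{3/2}d^{-1/2})$.

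The half-turn sends $u$ to $1-\rho/2-u$. Hence $D_+(u)$ is $-D_-(-u-\rho/2)$, with $r_-$ replaced by $r_+$ and $m'$ by $m_2-d/k+r-\rho$. Substitution gives the statements for $e_+$.
\end{proof}

\section{Monotone couplings and a matrix model}\label{s3}

In Sections \ref{s3}--\ref{s5}, $\sigma$ and $\mu_\pm$ are arbitrary, subject to
\begin{equation}\label{hyp}
r+\rho+K_-+K_+\le M,\qquad \mu_\pm^2\le\sigma^2M,\qquad M\le\varepsilon\sigma^2,
\end{equation}
and the constants are absolute.

\head{Quantile couplings.} Consider a finite product of copies of $\R$ (with Lebesgue measure) and of lattices (with counting measure). For functions $f,g\ge0$ with finite positive integrals, write $f\preceq g$ if
$$f(x)g(y)\le f(x\wedge y)\,g(x\vee y)\qquad\text{for all }x,y.$$
The Holley--Preston inequality (\cite{Pr}, \cite[Theorem 2.2]{KR}) states that the normalization of $g$ then stochastically dominates that of $f$. Call $f$ log-supermodular if $f\preceq f$. For such $f$ and $h\ge0$, the definition gives $f\preceq fh$ if $h$ is increasing on $\{f>0\}$, and $fh\preceq f$ if $h$ is decreasing there.

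Fix an order of the coordinates and independent uniform variables $U_1,U_2,\dots$. Let $\mathsf X^f$ be the Knothe--Rosenblatt sample of $f$: its $k$th coordinate is the $U_k$-quantile of the conditional law given the preceding coordinates.

\begin{lemma}\label{KRlemma}
If $f\preceq g$, then $\mathsf X^f\le\mathsf X^g$ coordinatewise, almost surely.
\end{lemma}

\begin{proof}
If $a\le a'$ are values of the first $k-1$ coordinates, then $f(a,\cdot)\preceq g(a',\cdot)$. So the conditional quantiles of the $k$th coordinate are ordered, and we conclude by induction.
\end{proof}

\head{Hybrid measures.} For a block $I$, let $\Q_I$ be the measure with density $p$ with respect to counting measure on $\Lambda_\tau$ for $\tau\in I$, and Lebesgue measure on the other lines. Write $|\Q_I|$ for its mass and $\bar\Q_I=\Q_I/|\Q_I|$. The marginal of $\Q_I$ on the lines of $I$ is the restriction of $p_I$ to the lattice.

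The density $p$ is log-supermodular. Indeed, it is a product of functions of one coordinate, indicators of inequalities between two coordinates, and factors $(x_j-x_i)_+$. Write $z+t$ for the array with $t$ added to every entry. Then
\begin{equation}\label{transl}
p(z+t)=p(z)\,e^{-(tT(z)+\nu t^2/2)/\sigma^2},\qquad T(z)=\sum_i(z_i^--\mu_-)+\sum_i(z^+_i-\mu_+).
\end{equation}
We say that two laws are {\em within $S$} if they have a coupling with $\|z-z'\|\le S$ almost surely.

\begin{lemma}\label{sandwich}
{\rm(a)} Let $S$ be a positive integer. Suppose that $|\HH(z')-\HH(z)|\le S\sigma^{-2}(T(z')-T(z))$ whenever $z\le z'$ are in $\mathcal C$. Then $\bar\Q_I$ and the normalization of $e^{\HH}\Q_I$ are within $S$.

{\rm(b)} The conditional laws of $\Q$ given $z^\tau=x$ and given $z^\tau=x'$ are within $\|x-x'\|$.
\end{lemma}

\begin{proof}
Let $p_S(z)=p(z-S)$. By (\ref{transl}), $pe^{\HH}$ is a decreasing multiple of $p_S$ and an increasing multiple of $p_{-S}$. Thus $p_{-S}\preceq pe^{\HH}\preceq p_S$. Integer translations preserve the lattices, so $\mathsf X^{p_{\pm S}}=\mathsf X^p\pm S$, and Lemma \ref{KRlemma} gives (a).

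For (b) let $S=\|x-x'\|$. From $p\preceq p_S$ and $x'\le x+S$ we get $p(x',\cdot)\preceq p_S(x+S,\cdot)=p(x,\cdot-S)$. Likewise $p(x,\cdot+S)\preceq p(x',\cdot)$. Apply Lemma \ref{KRlemma} again.
\end{proof}

\head{The matrix model.} Let GUE$_v$ be the law with density proportional to $e^{-\tr G^2/2v}$. Take an $r\times r$ matrix $G$ with law GUE$_{\sigma^2/2}$. Take an independent complex $r\times\rho$ matrix $A$, with columns $a_k$ and density proportional to
$$\exp\bigl(-\tr(W-\mu_-+\mu_+)^2/4\sigma^2\bigr),\qquad W=AA^*.$$
For $0\le\tau\le\rho$ put
$$X_\tau=\frac{\mu_-+\mu_+}2+G+\frac W2-\sum_{k\le\tau}a_ka_k^* .$$
For $\tau<0$, border $X_0$ with $-\tau$ rows and columns of an independent matrix $\mu_-+{\rm GUE}_{\sigma^2}$. For $\tau>\rho$, border $X_\rho$ in the same way, with $\mu_+$. For $\rho=r$, a model built from two constrained GUE-matrices was given in \cite{AvM1}.

\begin{proposition}\label{matrix}
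The spectra of the $X_\tau$, $\tau\in\J$, have joint law $\Q$. For every $M$ satisfying the first two conditions in (\ref{hyp}),
\begin{equation}\label{tail}
\operatorname{Prob}\Bigl(\|W\|+\max_\tau\|X_\tau\|>C\sigma\sqrt M\Bigr)\le Ce^{-M}.
\end{equation}
\end{proposition}

\begin{proof}
We use two classical facts \cite{Bar,FR}. Let $Y$ be Hermitian with simple spectrum $y$. Add $aa^*$ to $Y$, or border $Y$ with a row and a column, and give the new entries Lebesgue measure. In both cases the new spectrum $x$ has density ${\rm const}\cdot\Delta(x)/\Delta(y)$ on the set where it interlaces with $y$.

Lebesgue measure on $X_\rho$ gives the factor $\Delta(z^\rho)^2$. The products of ratios telescope, so Lebesgue measure on $X_\rho$, $A$ and the borders projects to ${\rm const}\cdot\one_{\mathcal C}\,\Delta(z^-)\Delta(z^+)$. Moreover
$$\tr(X_0-\mu_-)^2+\tr(X_\rho-\mu_+)^2=2\tr G^2+\tfrac12\tr(W-\mu_-+\mu_+)^2.$$
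So the density of the matrices is a constant times $\prod g_-(z_i^-)\prod g_+(z_i^+)$, which proves the first statement.

The Gaussian matrices satisfy (\ref{tail}) by standard norm bounds, so it remains to treat $W$. Its nonzero eigenvalues have the log-supermodular density
\begin{equation}\label{w}
f(w)={\rm const}\cdot\Delta(w)^2\prod_i w_i^{|r-\rho|}e^{-(w_i-\mu_-+\mu_+)^2/4\sigma^2},\qquad 0<w_1<w_2<\cdots .
\end{equation}
Let $\lambda=\sqrt M/\sigma$ and $t=|\mu_--\mu_+|+2\sigma\sqrt M$. Put $f'(w)=\Delta(w)^2\prod\one_{w_i>t}(w_i-t)^{|r-\rho|}e^{-\lambda w_i}$. The ratio $f'/f$ is increasing, so $f\preceq f'$. Under $f'$, the numbers $\lambda(w_i-t)$ are the squared singular values of a standard complex Gaussian $r\times\rho$ matrix. They are at most $CM$ with probability $1-Ce^{-M}$.
\end{proof}

\section{Perturbing a Vandermonde determinant}\label{s4}

Fix real nodes $y_1<\dots<y_n$ and $D>0$, and set $q(\zeta)=\prod(\zeta-y_j)$. Let $\mathcal P$ be the polynomials of degree less than $n$. Let $\mathcal A$ be the functions analytic near the strip $|\im\zeta|\le D$ and $O(|\zeta|^{n-1})$ at infinity in that strip. For $h\in\mathcal A$, let $\Pi h\in\mathcal P$ interpolate $h$ at the nodes, and set
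$$\|h\|_*^2=\int_{|\im\zeta|=D}|h/q|^2\,|d\zeta| .$$
The point of this norm is that the bounds below do not depend on the nodes. Part (ii) is a Bernstein inequality for rational functions, of the kind studied in \cite{Dy}.

\begin{lemma}\label{norms}
{\rm(i)} $\|\Pi h\|_*\le2\|h\|_*$.

{\rm(ii)} For $P\in\mathcal P$ and $w\in\mathbb C$, we have $\|P'\|_*\le10\frac nD\|P\|_*$ and $\|P(\cdot+w)\|_*\le e^{10n|w|/D}\|P\|_*$.

{\rm(iii)} If $\Pi h=0$, then $|h/q|\le D^{-1/2}\|h\|_*$ on $\R$.
\end{lemma}

\begin{proof}
For $|\im\zeta|>D$, the residue theorem gives
$$\frac{\Pi h(\zeta)}{q(\zeta)}=\frac1{2\pi\I}\oint_{|\im w|=D}\frac{h(w)}{q(w)}\frac{dw}{\zeta-w}.$$
The Cauchy integral from one line to a parallel line is a Fourier multiplier bounded by $1$. This proves (i). In (iii), $h/q$ is analytic in the strip; use Cauchy's formula and the Cauchy--Schwarz inequality.

For (ii), let $f=P/q$, and let $\phi(t)$ be its $L^2$-norm on the line $\im\zeta=t$. Since $f$ is in the Hardy space of $\{\im\zeta>D\}$, we have $\phi(t)\le\phi(D)$ for $t\ge D$. The function $P/\prod(\zeta-y_j-2\I D)$ is in the Hardy space of $\{\im\zeta<D\}$, and has modulus $|f|$ on $\im\zeta=D$. Hence, for $0\le s\le D/2n$,
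$$\phi(D-s)\le\Bigl(\frac{D+s}{D-s}\Bigr)^n\phi(D)\le3\phi(D).$$
The lower line is symmetric. For $|w|\le D/2n$ we also have $|q(\zeta+w)/q(\zeta)|\le e^{1/2}$ on both lines, so $\|P(\cdot+w)\|_*\le5\|P\|_*$. Cauchy's formula on $|w|=D/2n$ gives the bound for $P'$, and Taylor's formula gives the other bound.
\end{proof}

\begin{lemma}\label{det}
Let $\T:\mathcal P\to\mathcal A$ be linear, independent of the nodes, and such that $\T P$ is real on $\R$ when $P$ is. For a basis $(P_k)$ of $\mathcal P$, put
$$\mathcal D(y)=\frac{\det[\T P_k(y_j)]}{\det[P_k(y_j)]}.$$
Suppose that, at the given nodes, $\|\T P-P\|_*\le\epsilon\|P\|_*$ for all $P$, with $\epsilon\le\frac14$. Then
$$\mathcal D(y)>0,\qquad|\log\mathcal D(y)|\le4n\epsilon,\qquad|\partial_{y_j}\log\mathcal D(y)|\le16\epsilon/D .$$
\end{lemma}

\begin{proof}
We have $\mathcal D=\det(\Pi\T)$, and the real operator $\Pi\T$ on $\mathcal P$ is within $2\epsilon$ of the identity. This gives the first two claims.

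Let $q_j=q/(\zeta-y_j)$, so that $\|q_j\|_*^2=2\pi/D$. Solve $\Pi\T P=q_j$; then $\|P\|_*\le2\|q_j\|_*$. Now replace the node $y_j$ by a variable $\zeta$. The numerator of $\mathcal D$ becomes an element of $\T\mathcal P$ vanishing at the other nodes. Since $\Pi\T$ is invertible, it is a multiple of $\T P(\zeta)$. The denominator is a multiple of $q_j(\zeta)$. So $\mathcal D$ is proportional to
$$\frac{\T P(\zeta)}{q_j(\zeta)}=1+(\zeta-y_j)\frac{h(\zeta)}{q(\zeta)},\qquad h=\T P-q_j=(1-\Pi)(\T P-P).$$
Thus $\partial_{y_j}\log\mathcal D=(h/q)(y_j)$. Since $\Pi h=0$ and $\|h\|_*\le6\epsilon\|q_j\|_*$, Lemma \ref{norms}(iii) finishes the proof.
\end{proof}

\head{Averaging over unit cubes.} Let $Bf(y)=\int_{-1/2}^{1/2}f(y+s)\,ds$. On functions of several variables, $B$ acts in each variable.

\begin{proposition}\label{box}
Let $F(y)=\Delta(y)\prod_{j=1}^ne^{-(y_j-\mu)^2/2\sigma^2}$ on $\R^n$, with $n\le\sigma^2/2000$. Then $R=BF/F$ is positive on $\{y_1<\dots<y_n\}$, and there
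$$|\partial_{y_j}\log R|\le\frac1{\sigma^2},\qquad|\log R|\le C\Bigl(\frac{n^2}{\sigma^2}+\sum_j\frac{(y_j-\mu)^2}{\sigma^4}\Bigr).$$
\end{proposition}

\begin{proof}
Take $\mu=0$ and $D=\sigma^2$. Define
$$\omega(\zeta)=\int_{-1/2}^{1/2}e^{-(\zeta s+s^2/2)/\sigma^2}ds,\qquad \T P(\zeta)=\frac1{\omega(\zeta)}\int_{-1/2}^{1/2}P(\zeta+s)\,e^{-(\zeta s+s^2/2)/\sigma^2}ds .$$
Then $R=\mathcal D(y)\prod\omega(y_j)$. In the strip, the exponential has argument at most $\frac12$ in absolute value, so $|\omega(\zeta)|\ge\frac12\omega(\operatorname{Re}\zeta)$. Therefore
$$|\T P(\zeta)-P(\zeta)|\le2\int_{-1/2}^{1/2}|P'(\zeta+s)|\,ds .$$
By Lemma \ref{norms}(ii), Lemma \ref{det} applies with $\epsilon=40n/\sigma^2$. It gives $|\partial_{y_j}\log\mathcal D|\le1/2\sigma^2$ and $|\log\mathcal D|\le160n^2/\sigma^2$. For real $t$ we have $|\omega'(t)/\omega(t)|\le1/2\sigma^2$ and $e^{-1/24\sigma^2}\le\omega(t)\le e^{t^2/8\sigma^4}$. The two bounds follow.
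\end{proof}

\head{Sampling on a lattice.} Let $k_v(y,x)$ be the density of the ordered spectrum $x$ of $\operatorname{diag}(y)+G$, where $G$ is an $n\times n$ GUE$_v$-matrix. By Weyl's integration formula it is continuous in $(x,y)$ and at most $C_{n,v}\Delta(x)^2$. For distinct $y_j$, the Harish-Chandra--Itzykson--Zuber formula gives \cite{Jo}
$$k_v(y,x)=\frac{\Delta(x)}{\Delta(y)}\det[\varphi_v(x_i-y_j)],\qquad\varphi_v(t)=\frac{e^{-t^2/2v}}{\sqrt{2\pi v}}.$$

\begin{proposition}\label{alias}
Let $v\ge20n$, $\Lambda=\Z+\lambda$ and $y_1<\dots<y_n$. With sums over $x_1<\dots<x_n$ in $\Lambda$,
$$\sum_xk_v(y,x)=1+O(e^{-v}),\qquad\sum_{\|x-y\|>4v}k_v(y,x)=O(e^{-v}).$$
The second bound also holds for the corresponding integral.
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula, the first sum is $\det[\sum_{t\in\Lambda}t^{k-1}\varphi_v(t-y_j)]/\Delta(y)$. Apply Poisson summation, and note that convolution with $\varphi_v$ has determinant $1$ on $\mathcal P$. The sum becomes $\mathcal D(y)$ for
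$$\T P(\zeta)=\sum_{l\in\Z}e^{2\pi\I l(\zeta-\lambda)-2\pi^2l^2v}P(\zeta+2\pi\I lv).$$
With $D=v$, Lemma \ref{norms}(ii) allows
$$\epsilon=\sum_{l\ne0}e^{2\pi|l|v-2\pi^2l^2v+20\pi n|l|}\le3e^{-10v}.$$
Lemma \ref{det} gives the first claim. By Fatou's lemma, the upper bound in that claim also holds for $y$ with repeated entries.

Let $\mathcal N$ be a $\frac14$-net of the unit sphere of $\mathbb C^n$ with at most $81^n$ points. If $\|x-y\|>4v$, then $\|G\|>4v$ by Weyl's inequality, so $|\langle Ge,e\rangle|>2v$ for some $e\in\mathcal N$. Hence
$$\one_{\|x-y\|>4v}\le\sum_{e\in\mathcal N,\,\pm}e^{\pm2\langle Ge,e\rangle-4v}.$$
Multiplying the law of $G$ by $e^{\pm2\langle Ge,e\rangle}$ shifts $G$ by $\pm2v\,ee^*$ and multiplies the mass by $e^{2v}$. Let $y^{e,\pm}$ be the spectrum of $\operatorname{diag}(y)\pm2v\,ee^*$. We obtain
$$k_v(y,x)\le e^{-2v}\sum_{e,\pm}k_v(y^{e,\pm},x)$$
almost everywhere on the open set $\{\|x-y\|>4v\}$, and by continuity everywhere on it. Sum over the lattice, or integrate, and use $81^n\le e^v$.
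\end{proof}

\section{Moving the lines onto the lattice}\label{s5}

\head{The rounding identity.} Let $R$ be the function of Proposition \ref{box} for $n=r_+$ and $\mu=\mu_+$, evaluated at $z^+$.

\begin{lemma}\label{round}
Let the block $I$ end at line $\tau-1$, where $\tau\in\J$, and let $I'=I\cup\{\tau\}$. Under $\Q_I$, round line $\tau$ to the nearest points of $\Lambda_\tau$. The resulting measure on the lines up to $\tau$ is the marginal of $R\,\Q_{I'}$. In particular, $\Q_I$ and $R\,\Q_{I'}$ have the same marginal on $I$.
\end{lemma}

\begin{proof}
For a Schwartz function $f$, let $F_\tau[f](x)$ be the integral of $\det[f^{(k-1)}(z_i^+)]_{i,k\le r_+}$ over the interlacing lines to the right of $z^\tau=x$. For $f=g_+$, this determinant is a constant times $\Delta(z^+)\prod g_+(z_i^+)$. For $f=Bg_+$, it is $R$ times the same expression.

In (\ref{interlace}) each $y_i$ runs over its own interval, so a determinant is integrated row by row. Let $f^{(-k)}$ denote iterated primitives from $-\infty$, and put $\tau^\circ=\max(\tau,\rho)$. Induction from the right shows that $F_\tau[f](x)$ is $(\int f)^{\rho+K_+-\tau^\circ}$, times a constant independent of $f$, times the determinant whose columns are the values at the $x_i$ of
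$$\begin{array}{ll}
f,\ f',\dots,f^{(r_\tau-1)}&(\tau\ge\rho),\\
f^{(\tau-\rho)},\dots,f^{(\tau-\rho+r-1)}&(0\le\tau\le\rho),\\
1,t,\dots,t^{-\tau-1},\ f^{(\tau-\rho)},\dots,f^{(\tau-\rho+r-1)}\quad&(\tau<0).
\end{array}$$
The operator $B$ commutes with derivatives and primitives, preserves $\int f$, and is unipotent on polynomials. Therefore
\begin{equation}\label{commute}
BF_\tau[f]=F_\tau[Bf].
\end{equation}

Line $\tau-1$ lies on $\Lambda_{\tau-1}=\Lambda_\tau+\frac12$. So the intervals available to the dots of line $\tau$ are disjoint unions of unit cells centred at points of $\Lambda_\tau$. Rounding therefore gives an interlacing lattice configuration $x$ the weight $BF_\tau[g_+](x)$. By (\ref{commute}) this is $F_\tau[Bg_+](x)$, which is the weight of $x$ under $R\,\Q_{I'}$.
\end{proof}

The reflection $(\tau,u)\mapsto(\rho-\tau,-u)$ preserves (\ref{interlace}). So the same lemma holds for adding a line on the left, with $R$ a function of $z^-$.

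\begin{proposition}\label{lattice}
Assume (\ref{hyp}) and let $I$ be a block.

{\rm(a)} There is a coupling of $\bar\Q_I$ and $\Q$ with $\|z-z'\|\le CM$ outside an event of probability $Ce^{-M}$. In particular,
$$\bar\Q_I\bigl(\|z\|>C\sigma\sqrt M\bigr)\le Ce^{-M}.$$

{\rm(b)} Suppose that $\chi:=\nu M^2/\sigma^2+Me^{-M}$ is bounded and that $M$ is large. Then $|\Q_\J|=1+O(\chi)$, and the marginals of $\Q_I$ and $\Q_\J$ on $I$ differ by $O(\chi)$ in $\ell^1$. The implied constants depend on the bound for $\chi$.
\end{proposition}

\begin{proof}
{\bf The first line.} Take $\tau\in I$ and $v=20M<\sigma^2/2$. By its construction, $X_\tau$ is the sum of a GUE$_v$-matrix and an independent matrix. The spectrum $y$ of the latter is almost surely simple; let $\pi$ be its law. Then
$$p_{\{\tau\}}(x)=\int k_v(y,x)\,\pi(dy).$$
This holds at every $x$, because both sides are continuous; the left side is a product of two determinants as in the proof of Lemma \ref{round}.

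By Proposition \ref{alias}, $|\Q_{\{\tau\}}|=1+O(e^{-v})$. Consider the pair $(y,x)$, with $x$ either continuous or on the lattice. The two laws of $y$ differ by $O(e^{-v})$ in total variation. In both cases $\|x-y\|\le4v$ outside an event of probability $O(e^{-v})$. So line $\tau$ under $\Q$ and under $\bar\Q_{\{\tau\}}$ can be coupled within $8v$, outside such an event. Given line $\tau$, both measures have the same conditional law, and Lemma \ref{sandwich}(b) extends the coupling to the whole array.

{\bf Adding a line.} Let $I_1\subset I_2$ be blocks differing by one line $\tau$, say on the right. By Proposition \ref{box} and Lemma \ref{sandwich}(a), the normalization of $R\,\Q_{I_2}$ is within $1$ of $\bar\Q_{I_2}$. With Lemma \ref{round}, the marginals of $\bar\Q_{I_1}$ and $\bar\Q_{I_2}$ on the lines up to $\tau$ are within $\frac32$. Given these lines, the remaining ones have, under both measures, the conditional law of $\Q$ given $z^\tau$. By Lemma \ref{sandwich}(b), $\bar\Q_{I_1}$ and $\bar\Q_{I_2}$ are within $\frac32$.

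At most $M$ such steps lead from $\{\tau\}$ to $I$. This proves (a); the tail bound follows from (\ref{tail}).

{\bf The masses.} By Lemma \ref{round}, $\int R\,d\Q_{I_2}=|\Q_{I_1}|$, and the marginals of $\Q_{I_1}$ and $\Q_{I_2}$ on $I_1$ differ in $\ell^1$ by at most $\int|R-1|\,d\Q_{I_2}$. On $\{\|z\|\le C\sigma\sqrt M\}$, Proposition \ref{box} gives $|R-1|\le C\nu M/\sigma^2$. By (a), the complement has relative mass at most $Ce^{-M}$ under both $\Q_{I_2}$ and $R\,\Q_{I_2}$. Hence
$$\int|R-1|\,d\Q_{I_2}\le\frac{C\chi}M\bigl(|\Q_{I_1}|+|\Q_{I_2}|\bigr).$$
Use a chain of at most $M$ steps from a single line, through $I$, to $\J$. All the masses are $e^{O(\chi)}$, and summing the errors gives (b).
\end{proof}

\section{From the Gaussian weights to the tiling}\label{s6}

We return to the parameters (\ref{scaling}) and (\ref{theta}). They satisfy (\ref{hyp}) when $M\le\varepsilon d$.

\begin{lemma}\label{tilingtail}
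$\PP(\|z\|>C\sqrt{dM})\le Ce^{-M}$.
\end{lemma}

\begin{proof}
Put $a=\sqrt{dM}$. Lemma \ref{expand} gives $D_\pm(u)\le(Ca-\kappa u)/d$ for all $u\ge-a$ in the support. Let $p'$ be the density (\ref{p}) with variance $d/\kappa$ and both centres equal to an integer $\mu'=\lceil C'a\rceil$. Let $g'$ be its Gaussian weight, and $w'=g'\one_{[-a,\infty)}$. For large $C'$ the bound on $D_\pm$ gives
$$w_\pm(s)w'(t)\le w_\pm(t)w'(s)\qquad\text{for lattice points }s>t.$$
The factor $\one_{\mathcal C}\,\Delta(z^-)\Delta(z^+)$ is log-supermodular. So $\PP\preceq p'\one_{\{\min z^\pm\ge-a\}}$ on lattice arrays.

Apply Proposition \ref{lattice}(a) with centres $0$, and translate by $\mu'$. Under the normalized lattice measure $p'$, all dots lie within $C''a$ of $\mu'$ with probability $1-Ce^{-M}$, where $C''$ does not depend on $C'$. For $C'\ge C''$ the event $\{\min z^\pm\ge-a\}$ thus has probability at least $\frac12$. Hence $\PP(\max z>\mu'+C''a)\le Ce^{-M}$. The minimum is treated in the same way.
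\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $C_1$ so that $\|z\|\le\frac14C_1\sqrt{dM}$ with probability $1-Ce^{-M}$ under both $\PP$ and $\bar\Q_\J$. Let $\mathcal B=\{\|z\|\le C_1\sqrt{dM}\}$. From now on, set $e_\pm(u)=0$ for $|u|>C_1\sqrt{dM}$. Define $h_\pm$ on the lattices by $h_\pm(u+1)-h_\pm(u)=e_\pm(u)/\sigma^2$, and put
$$\HH(z)=\sum_ih_-(z_i^-)+\sum_ih_+(z^+_i),\qquad\widetilde\PP={\rm const}\cdot e^{\HH}\Q_\J .$$
By Lemma \ref{expand}, $|e_\pm|\le S$ for an integer $S\le CM$. By Lemma \ref{sandwich}(a), $\widetilde\PP$ and $\bar\Q_\J$ are within $S$. For small $\varepsilon$ we have $S\le\frac14C_1\sqrt{dM}$, so $\widetilde\PP(\mathcal B)\ge1-Ce^{-M}$. By Lemma \ref{product}, $\PP$ and $\widetilde\PP$ have the same conditional law on $\mathcal B$. Thus
\begin{equation}\label{PP}
\sum_z|\PP(z)-\widetilde\PP(z)|\le Ce^{-M}.
\end{equation}
Now compose the couplings of $\PP$ with $\widetilde\PP$, of $\widetilde\PP$ with $\bar\Q_\J$, and of $\bar\Q_\J$ with $\Q$.
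\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Jensen's inequality and the coupling within $S$, the relative entropy of $\widetilde\PP$ with respect to $\bar\Q_\J$ is at most
$$\E_{\widetilde\PP}\HH-\E_{\bar\Q_\J}\HH\le\nu S^2/\sigma^2\le C\delta^2 .$$
Pinsker's inequality and (\ref{PP}) give $\sum|\PP-\bar\Q_\J|\le C\delta$. Since $M\ge\log d$ and $\delta\le1$, we have $\chi\le C\delta$. By Proposition \ref{lattice}(b), we may replace $\bar\Q_\J$ by $\Q_\J$, and then its marginal on $I$ by $p_I$, at a cost $C\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Take the strip alone and $M\asymp r$. The error in $\theta$ in Theorem \ref{T1} is $O(r/\sqrt d)=o(r^{-1/6})$, so it suffices to treat $\Q$.

In the variable $\theta$, line $0$ is the spectrum of $\beta/2+{\rm GUE}_1+W/(\sqrt2\sigma)$. By (\ref{w}), the $\rho$ nonzero eigenvalues $s_i$ of the last matrix have density proportional to $\Delta(s)^2\prod s_i^{r-\rho}e^{-(s_i-\beta/2)^2/2}$. The one-variable weight has its maximum at $\sqrt r+O(1)$. The second derivative of its logarithm is at most $-1$ everywhere, and is bounded near the maximum. Hence $s_i-\sqrt r$ is tight, and $r^{1/3}(1-s_i/\sqrt r)\to0$ in probability.

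For $\rho$ deterministic spikes with $r^{1/3}(1-s_i/\sqrt r)\to0$, the largest eigenvalue $\lambda_1$ of the spiked GUE$_1$-matrix satisfies $r^{1/6}(\lambda_1-2\sqrt r)\Rightarrow F_\rho$, by \cite[Theorem 1.2]{BV}. Conditioning on $W$ concludes the proof.
\end{proof}

\remark Fix $r,\rho,\beta$ and the window, with the other parameters as in \cite{AJvM1}. By Lemma \ref{expand}, $\PP/p$ is asymptotically constant on bounded sets of $\theta$, and by Theorem \ref{T2} the constant tends to $1$. Now $\PP(z)$ is the determinant of $\mathbb L$ at all the dots of $z$. So Theorem 1.2 of \cite{AJvM1} identifies $p$ with the corresponding determinant of $\mathbb L^{\rm dTac}$, for every window.

\section{The lower bounds}

\begin{proof}[Proof of Theorem \ref{T3}]
Take equality in (\ref{M}). Then $M\asymp r+\rho$, $M\ge\log d$ and $\nu\asymp r$. By (\ref{alpha}), the number $\Sigma=r_-\alpha_-+r_+\alpha_+$ satisfies $|\Sigma|\ge\kappa rM$ for both windows. Indeed, for the first window $\alpha_-+(1+\lceil\gamma\rceil)\alpha_+\le-\kappa(r+\rho)$, and for the strip $4\gamma(\alpha_-+\alpha_+)=(\gamma-1)^2r-(\gamma^2+1)\rho$.

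{\bf The effect of a translation.} Put
$$E(z)=\sigma^2\bigl(\HH(z+1)-\HH(z)\bigr)=\sum_i e_-(z_i^-)+\sum_i e_+(z_i^+).$$
Always $|E|\le CrM$. On $\mathcal B$, formula (\ref{e}) gives
$$E(z)=\Sigma+\frac{Y(z)}{2\sigma^2}+o(rM),\qquad Y(z)=\sum_i(z_i^-)^2-\sum_i(z_i^+)^2-\sigma^2(r_-^2-r_+^2).$$
In the matrix model, $\tr X_0^2-\tr X_\rho^2=\tr\bigl((\mu_-+\mu_++2G)W\bigr)$, which is $O(\sigma^2r\sqrt M)$ in $L^1$ by (\ref{tail}). The borders add $\sigma^2(r_\pm^2-r^2)+O(\sigma^2r)$ to the two sums of squares, again in $L^1$. Thus $\E_\Q|Y|\le C\sigma^2r\sqrt M$.

Moving every dot in $\mathcal B$ by at most $CM+\sigma$ changes $Y$ by $o(\sigma^2rM)$. By the couplings above, with probability tending to $1$ under both $\widetilde\PP$ and $\bar\Q_\J$,
\begin{equation}\label{Eshift}
z+s\in\mathcal B\quad\text{and}\quad E(z+s)=\Sigma+o(rM)\qquad\text{for all integers }|s|\le\sigma .
\end{equation}

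{\bf Part (a).} Jensen's inequality gives $\E_{\widetilde\PP}\log\bigl(\widetilde\PP(z\pm1)/\widetilde\PP(z)\bigr)\le0$. By (\ref{transl}), this reads
$$\E_{\widetilde\PP}E(z)-\frac\nu2\ \le\ \E_{\widetilde\PP}T\ \le\ \E_{\widetilde\PP}E(z-1)+\frac\nu2 .$$
So $\E_{\widetilde\PP}T=\Sigma+o(rM)$.

Under $\bar\Q_\J$, condition on the orbit $\{z+t:t\in\Z\}$. By (\ref{transl}), $T$ then has the weights $e^{-T^2/2\nu\sigma^2}$ on a coset of $\nu\Z$. With the coupling within $S$, this gives $\E_{\widetilde\PP}T^2\le C(rd+r^2M^2)$. Under $\PP$ we have $|T|\le Crd$. Both measures give the complement of $\mathcal B$ probability $O(1/d)$, and they agree conditionally on $\mathcal B$. Hence $\E_\PP T=\Sigma+o(rM)$ as well.

Under $\Q$, (\ref{transl}) shows that $T$ is a centred Gaussian. Since $|T(Z)-T(z)|\le\nu\|Z-z\|$, part (a) follows.

{\bf Part (b).} We may assume $|\Q_\J|\ge\frac12$, since otherwise the sum is at least $\frac12$. Let $t=\lfloor\sigma/\sqrt\nu\rfloor$. Let $\mathcal G$ be the set where (\ref{Eshift}) holds and $|T|\le\sigma\sqrt\nu$. The description of $T$ on orbits gives $\Q_\J(\mathcal G)\ge\kappa$. For $z\in\mathcal G$, (\ref{transl}) gives $p(z+t)\ge e^{-3/2}p(z)$.

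The ratio $\psi=\PP/p$ is a constant times $e^{\HH}$ on $\mathcal B$. So on $\mathcal G$
$$\Bigl|\log\frac{\psi(z+t)}{\psi(z)}\Bigr|=\frac1{\sigma^2}\Bigl|\sum_{s=0}^{t-1}E(z+s)\Bigr|\ge\kappa M\sqrt{r/d},$$
and therefore $|\psi(z)-1|+|\psi(z+t)-1|\ge\kappa\min(1,M\sqrt{r/d})$. Multiply by $p(z)$ and sum over $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $\mu_\pm=0$, $M=r+\rho$ and $\delta\asymp\sqrt{r^3/d}$, which is small. Put $s^\pm=z^\pm/\sigma\sqrt r$. Summing (\ref{e}), we find on $\mathcal B$
\begin{equation}\label{Phi}
\log\frac{\PP(z)}{p'(z)}={\rm const}+\Phi(z)+O(\delta^2),\qquad\Phi=\sum_if_-(s_i^-)+\sum_if_+(s_i^+),
\end{equation}
where $f_\pm(s)=\mp as^3+b_\pm s^2+c_\pm s$ and $a=r^{3/2}/6\sigma\asymp\delta$. Only $b_\pm$ and $c_\pm$ depend on $p'$. Let $|f|$ be the largest absolute value of the five coefficients. We claim that
\begin{equation}\label{var}
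\Var_\Q\Phi\ge\kappa|f|^2 .
\end{equation}

{\bf Proof of the claim.} Divide the matrices by $\sigma\sqrt r$. Then $s^-$ and $s^+$ are the spectra of $G+V$ and $G-V$, where $G$ is now GUE$_{1/2r}$ and $V=W/2\sigma\sqrt r$. Thus
\begin{align*}
\Phi={}&a(6\tr G^2V+2\tr V^3)+(b_-+b_+)\tr(G^2+V^2)+2(b_--b_+)\tr GV\\
&+(c_-+c_+)\tr G+(c_--c_+)\tr V .
\end{align*}
The density of $A$ is the exponential of a homogeneous quartic. So $\varrho=(\tr V^2)^{1/2}$ is independent of $V/\varrho$, and $2r\varrho^2$ is chi-square with $r\rho$ degrees of freedom. In particular $\E\tr V^2=r/4$. As $V$ has rank at most $r/2$, for real $x,y$ we have
$$\tr(xV+y)^2\ge\tfrac12\max(x^2\tr V^2,\,y^2r).$$
For a fixed Hermitian $H$, a direct computation gives $\Var\tr G^2H\ge\tr H^2/4r$ and $\Var\tr GH=\tr H^2/2r$. Even and odd functions of $G$ are uncorrelated. Conditioning on $V$, we get
$$\Var\Phi\ge\kappa\,\Theta^2,\qquad\Theta=\max(|a|,|b_-|,|b_+|,|c_-+c_+|).$$

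It remains to control $c_--c_+$. We have $\tr V/\varrho\ge\varrho/\|V\|$, which by (\ref{tail}) is at least $\kappa\sqrt r$ with probability at least $\frac12$. Also $\Var\varrho\ge\kappa/r$. By independence, $\Var\tr V\ge\kappa$.

By Pr\'ekopa's theorem, the density of $(z^-,z^+)$ is a Gaussian of variance $\sigma^2$ times a log-concave function. The Brascamp--Lieb inequality \cite{BL} then gives $\Var\phi\le\sigma^2\E|\nabla\phi|^2$ for functions $\phi$ of these two lines. With (\ref{tail}), it shows that $\Var\sum_i(s_i^\pm)^k\le C$ for $k\le3$. Hence
$$(\Var\Phi)^{1/2}\ge\kappa|c_--c_+|-C\Theta .$$
The two lower bounds together prove (\ref{var}).

{\bf Conclusion.} The Carbery--Wright inequality \cite{CW} states that a cubic polynomial $\phi$ satisfies $\operatorname{Prob}(|\phi|\le t\|\phi\|_{L^2})\le Ct^{1/3}$ under any log-concave law. The density $p$ is log-concave. So (\ref{var}) gives $\Q(|\Phi-x|\le\kappa|f|)\le\frac12$ for every real $x$.

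Outside an event of probability $Ce^{-M}$, the coupling of Theorem \ref{T1} changes $\Phi$ by at most $Cr|f|M/\sigma\sqrt r\le C\delta|f|$. We have $|f|\ge\kappa\delta$, and $\delta$ is small. So (\ref{Phi}) shows that $|\log(\PP/p')|\ge\kappa\delta$ with $\PP$-probability at least $\frac14$. Therefore
$$\sum_z|\PP(z)-p'(z)|\ge\E_\PP\Bigl|1-\frac{p'}{\PP}\Bigr|\ge\kappa\delta .\qedhere$$
\end{proof}

\end{document}
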